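\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathcal{U}}
\newcommand{\head}[1]{\medskip\noindent\textit{#1}\quad}

\begin{document}
\title{\textbf{Consistent values and bargaining in large economies:\\ non-convergence to competitive equilibrium}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The consistent value of Maschler and Owen is the extension of the Shapley value to games without transferable utility that arises from the bargaining procedure of Hart and Mas-Colell. We ask whether it becomes competitive when an exchange economy is replicated, and we show that in general it does not.

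We construct an open set of economies with three goods and three types of traders in which every consistent value of every large replica lies outside the core and at a fixed distance from all competitive payoffs. The set contains a smooth economy with a unique equilibrium. The same conclusion holds for the stationary equilibria of the bargaining game, uniformly in the risk of breakdown. The reason is that payoffs follow a t\^atonnement in which time is the logarithm of the number of traders, and we show that every smooth inward-pointing vector field on the price simplex can be realized approximately in this way. Finally, we prove that with two types, smooth utilities and a unique equilibrium, symmetric solutions do converge.
\medskip

\noindent{\small\textbf{Key words and phrases:} value equivalence, consistent NTU value, multilateral bargaining, replica economy, t\^atonnement, sampling without replacement.}
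\medskip

\noindent{\small\textbf{AMS subject classifications:} 91A12, 91B26, 91B50, 60C05.}
\end{abstract}

\tableofcontents

\section{Introduction}

Several solution concepts that make no reference to prices select competitive outcomes once traders are numerous. For the core this is the theorem of Debreu and Scarf \cite{DS}. For Shapley's value without transferable utility (NTU value) \cite{Sh}, it was proved by Champsaur \cite{Ch} and Mas-Colell \cite{MC} in large finite economies and by Aumann \cite{Au} with a continuum of traders. These results are known as the value principle; see Hart \cite{Ha} for a survey.

\head{Motivation.} The Shapley value has three main extensions to NTU games. Shapley's own obeys the value principle. Harsanyi's does not, as Hart and Mas-Colell \cite{HMb} showed by a smooth and robust example. The third is the consistent value of Maschler and Owen \cite{MO1,MO2}, which has a special claim to attention because it comes from an explicit bargaining game \cite{HMa}.

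In that game a trader, chosen uniformly among the active ones, proposes a feasible payoff vector. The game ends if everybody accepts. Otherwise, with probability $\rho$ a new round starts with the same traders, and with probability $1-\rho$ the proposer first leaves for good. As $\rho\to1$, stationary subgame perfect equilibrium payoffs approach consistent values. So the following question concerns both the value principle and the strategic foundations of competition:
\begin{quote}
Do the consistent values, or the stationary bargaining payoffs, of the $r$-fold replica of an exchange economy approach competitive payoffs as $r\to\infty$?
\end{quote}
To our knowledge this has remained open. The closest earlier work, by Leviatan \cite{Le}, concerns a continuum model and is discussed below.

The difficulty is that the solution for a coalition is defined recursively from the solutions for all its subcoalitions. Each coalition uses its own utility weights, the recursion is nonlinear, and its solutions need be neither unique nor symmetric.

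\head{Main results.} We treat all $\rho\in[0,1]$ together, with $\rho=1$ standing for the consistent value.
\begin{itemize}
\item Given a smooth inward-pointing vector field $Z$ on the price simplex, we construct an open set of economies in which the average payoffs of the types follow an approximate orbit of $\dot p=Z(p)$, with time proportional to $\log r$. This holds for every solution and over an unbounded time horizon; see Theorem \ref{thm:tat}.
\item We answer the question in the negative. On an open set of economies with three goods and three types, every solution of every large replica is outside the core and far from all competitive payoffs. Symmetric solutions rotate forever as $r$ grows. The set contains a smooth economy with a unique equilibrium; see Theorem \ref{thm:non}.
\item We show that three types are needed. In a smooth economy with two types and a unique equilibrium, symmetric solutions converge to it; see Theorem \ref{thm:two}.
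\end{itemize}

The proof rests on one inequality: the marginal contribution of a trader is at least what he could buy at the prices of the coalition he joins. In our economies, feasibility forces near equality on average. Payoffs are therefore averages of the prices of smaller random coalitions, while the price of a coalition is determined by its payoffs. This feedback is the t\^atonnement. A variance inequality for random subsets shows that large random coalitions have nearly the same price, and an approximate symmetry controls the small coalitions.

\head{Related literature.} Leviatan \cite{Le} characterizes the consistent value of market games with a continuum of players of two types. She shows that it need not belong to the core and gives conditions for equivalence. This does not decide the question above, since a solution of a continuum model is not a priori a limit of solutions of finite games. Indeed, Theorem \ref{thm:two} rules out symmetric two-type counterexamples among smooth replica economies with a unique equilibrium. Our negative result concerns the finite games themselves, applies to all their solutions, and covers every $\rho$.

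Among other limit results, Gale \cite{Ga} obtains competitive outcomes from pairwise bargaining, while Anderson, Trockel and Zhou \cite{ATZ} show that the Mas-Colell and Zhou bargaining sets need not converge.

Our construction borrows several ideas. T\^atonnement cycles go back to Scarf \cite{Sc}. Prescribing excess demand by means of homothetic consumers with independent endowments is due to Mantel \cite{Ma}. Our expenditure functions are perturbations of Brier's quadratic scoring rule \cite{Br}. The variance inequality is a known spectral bound for random subsets, proved here by the up-down commutation relation (see \cite{St}). Section \ref{sec:two} uses the penalization argument familiar from viscosity solutions \cite{CIL}.

\head{Structure of the paper.} Section \ref{sec:pre} defines the economies and their solutions. Section \ref{sec:tat} proves the t\^atonnement theorem, and Section \ref{sec:non} derives the counterexample from it. Section \ref{sec:two} treats two types. Appendix \ref{app} contains the existence proof and two facts on random subsets.

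\section{Preliminaries and assumptions}\label{sec:pre}

We write $|\cdot|$ for the Euclidean norm of a vector and for the cardinality of a set. The notation $x\gg y$ means strict inequality in every coordinate. There are $\ell\ge2$ goods, $e_1,\dots,e_\ell$ is the standard basis, and $\one=\sum_ie_i$. The price simplex is $\Delta$, its barycenter is $\bar p=\one/\ell$, and its tangent space is $\Delta_0=\{z:\one\cdot z=0\}$. We denote by $\Pi$ the Euclidean projection onto $\Delta$. Derivatives of functions on $\Delta$ are taken along $\Delta_0$.

\head{Economies.} An economy consists of a finite set $I$ of types, with utilities $u_i$ and endowments $\omega_i$. We always assume the following.
\begin{itemize}
\item[(H1)] The function $u_i:\R^\ell_+\to\R_+$ is continuous and concave, $u_i(0)=0$, and $u_i(x)>u_i(y)$ whenever $x\gg y$.
\item[(H2)] The endowment satisfies $\omega_i\gg0$.
\end{itemize}
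The economy is \emph{smooth} if, in addition, each $u_i$ vanishes on the boundary of $\R^\ell_+$ and is $C^\infty$ in the interior, with $\nabla u_i\gg0$ and negative definite Hessian.

For $p\in\Delta$, set $v_i(p)=\sup\{u_i(x):p\cdot x\le p\cdot\omega_i\}$. A \emph{competitive equilibrium} is a pair $(p,(x_i))$ such that $\sum_ix_i\le\sum_i\omega_i$, $p\cdot x_i\le p\cdot\omega_i$ and $u_i(x_i)=v_i(p)$ for all $i$. Its payoff vector is $w=(v_i(p))_{i\in I}$.

\head{Replicas.} The traders of the $r$-fold replica form the set $N_r=I\times\{1,\dots,r\}$, and $N_\infty=\bigcup_rN_r$. A trader $j$ has type $i(j)$, and we write $u_j,\omega_j,v_j$ for the data of that type. A coalition is a nonempty finite set $S$ of traders. Its \emph{profile} lists the number of its members of each type. With $\omega_S=\sum_{h\in S}\omega_h$, its feasible set is
\[
V(S)=\Big\{z\in\R^S:\ z^h\le u_h(x_h)\text{ for all }h,\text{ for some }x_h\in\R^\ell_+\text{ with }\sum_{h\in S}x_h\le\omega_S\Big\}.
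\]
This set is closed, convex and comprehensive. A vector $z\in V(N_r)$ is in the \emph{core} if no coalition $S$ has a point $z'\in V(S)$ with $z'\gg z|_S$. A price $p\in\Delta$ \emph{supports} $z\in V(S)$ if
\[
u_h(x_h)\ge z^h\text{ for all }h\in S\quad\Longrightarrow\quad p\cdot\sum_{h\in S}x_h\ge p\cdot\omega_S .
\]

\head{Bargaining equilibria and consistent values.} A \emph{configuration} $a$ assigns a vector $a_S\in V(S)$ to each coalition. For $\rho\in[0,1]$ and $j\in S$, define
\begin{equation}\label{eq:d}
d^j_S=|S|\,a^j_S-\sum_{h\in S\setminus j}a^j_{S\setminus h},\qquad
m_{S,j}=(d^j_S,a_{S\setminus j})\in\R^S,\qquad
b_{S,j}=\rho\,a_S+(1-\rho)\,m_{S,j}.
\end{equation}
We call $d^j_S$ the marginal contribution of $j$ and $b_{S,j}$ his proposal. By construction,
\begin{equation}\label{eq:avg}
a_S=\frac1{|S|}\sum_{j\in S}m_{S,j}=\frac1{|S|}\sum_{j\in S}b_{S,j}.
\end{equation}

\begin{definition}[\textit{$\rho$-solution}]
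For $\rho<1$, a configuration is a $\rho$-solution if $b_{S,j}\in\partial V(S)$ for all $S$ and $j\in S$. It is a $1$-solution if for every $S$ there is $\lambda_S\gg0$ such that
\[
\lambda_S\cdot m_{S,j}=\lambda_S\cdot a_S=\max_{z\in V(S)}\lambda_S\cdot z\qquad\text{for all }j\in S.
\]
It is \emph{symmetric} if $a^j_S$ depends only on the type of $j$ and the profile of $S$.
\end{definition}

\begin{remark}
These are the equations of \cite{HMa}. For $\rho<1$ they say that proposals are efficient, that they average to $a_S$, and that each responder $h$ is offered his continuation payoff $\rho a^h_S+(1-\rho)a^h_{S\setminus j}$. For $\rho=1$ the first equality reads
\[
\sum_{h\in S\setminus j}\lambda_S^j\,(a^j_S-a^j_{S\setminus h})=\sum_{h\in S\setminus j}\lambda_S^h\,(a^h_S-a^h_{S\setminus j}).
\]
For convex monotone games with smooth, non-level boundaries, it is shown in \cite{HMa} that these two systems characterize, respectively, the stationary subgame perfect equilibria and the consistent values. We work directly with the equations, so we need no regularity of $\partial V(S)$.
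\end{remark}

For a configuration on $N_r$, we denote by $A_r\in\R^I$ the vector of average payoffs of the types in the grand coalition:
\[
A^i_r=\frac1r\sum_{j\in N_r:\ i(j)=i}a^j_{N_r}.
\]
Concavity gives $A_r\in V(N_1)$. The next result is proved in Appendix \ref{app}.

\begin{proposition}[\textit{Existence}]\label{prop:ex}
For every $\rho\in[0,1]$ there is a symmetric $\rho$-solution on $N_\infty$. Its restriction to each $N_r$ is a $\rho$-solution.
\end{proposition}

\head{Prices.} The following lemma is all that we shall use about solutions, apart from \eqref{eq:d} and \eqref{eq:avg}.

\begin{lemma}[\textit{Supporting prices}]\label{lem:price}
Let $a$ be a $\rho$-solution and let $j\in S$. Then $b_{S,j}\in V(S)$, and there is a price $p_{S,j}\in\Delta$ that supports $b_{S,j}$ and satisfies
\begin{equation}\label{eq:key}
d^j_S\ge v_j(p_{S,j}).
\end{equation}
Moreover, $a_S$, $m_{S,j}$ and $b_{S,j}$ give every $h\in S$ at least $u_h(\omega_h)>0$.
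\end{lemma}

\begin{proof}
Membership in $V(S)$ is immediate from the definition. There is a nonzero $\lambda\in\R^S_+$ such that
\[
M:=\max_{z\in V(S)}\lambda\cdot z=\lambda\cdot b_{S,j}\le\lambda\cdot m_{S,j}.
\]
For $\rho=1$, take $\lambda_S$. For $\rho<1$, take a supporting hyperplane at $b_{S,j}$ and use $\lambda\cdot a_S\le M$.

If $\lambda^j=0$, then sharing $\omega_j$ among the other traders shows that $\lambda\cdot m_{S,j}<M$. Hence $\lambda^j>0$.

Since $\omega_S\gg0$, there is a Lagrange multiplier $\pi\in\R^\ell_+$ such that
\begin{equation}\label{eq:lag}
\sum_{h\in S}\lambda^hu_h(x_h)\le M+\pi\cdot\Big(\sum_{h\in S}x_h-\omega_S\Big)\qquad\text{for all }(x_h)\in(\R^\ell_+)^S.
\end{equation}
By (H1), $\pi\ne0$. Let $p_{S,j}$ be its normalization. By \eqref{eq:lag}, this price supports $b_{S,j}$.

Now apply \eqref{eq:lag} with a feasible allocation attaining $a_{S\setminus j}$ for the traders $h\ne j$, and with any bundle $x_j$ such that $\pi\cdot x_j\le\pi\cdot\omega_j$. We get
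\[
\lambda^ju_j(x_j)+\sum_{h\neq j}\lambda^ha^h_{S\setminus j}\le M\le\lambda^jd^j_S+\sum_{h\ne j}\lambda^ha^h_{S\setminus j},
\]
which proves \eqref{eq:key}. In particular $d^j_S\ge u_j(\omega_j)$, and the last assertion follows from \eqref{eq:d} by induction on $|S|$.
\end{proof}

\section{T\^atonnement in the size of the economy}\label{sec:tat}

In this section $I=\{1,\dots,\ell\}$, and we fix a vector field with the following property.
\begin{itemize}
\item[(Z)] The map $Z:\Delta\to\Delta_0$ is $C^\infty$ up to the boundary, and $Z_i(p)>0$ whenever $p_i=0$.
\end{itemize}
The letter $C$ denotes constants that depend only on $\ell$ and $Z$. Let $\eps$ be the reciprocal of a large integer, and set $\delta=\eps^4$ and $n_0=\eps^{-14}$. Define
\begin{equation}\label{eq:ref}
g_i(p)=-\tfrac12|p-e_i|^2+\eps Z(p)\cdot(p-e_i),\qquad c_i=1+\delta g_i,\qquad
\bar u_i(x)=\min_{p\in\Delta}\frac{p\cdot x}{c_i(p)}.
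\end{equation}
For small $\eps$ we have $c_i\geq\frac12$ and $D^2g_i\le-\frac12\mathrm{Id}$ on $\Delta_0$, and $\bar u_i$ satisfies (H1). Let $\U_\eps$ be the set of economies such that
\begin{equation}\label{eq:nbhd}
\sup_{x\in\R^\ell_+}\frac{|u_i(x)-\bar u_i(x)|}{1+|x|}+|\omega_i-\ell e_i|<\delta^2\qquad\text{for all }i.
\end{equation}
It is nonempty, and it is open for the distance appearing in \eqref{eq:nbhd}. This is the topology used throughout.

An \emph{approximate orbit} is a Lipschitz path $\gamma$ in $\Delta$, defined on an interval starting at $0$, such that
\begin{equation}\label{eq:orbit}
|\gamma(0)-\bar p|\le C\sqrt\eps,\qquad|\dot\gamma-Z(\gamma)|\le C\eps\quad\text{a.e.}
\end{equation}
We put $t_r=\eps\log(\ell r/n_0)$.

\begin{theorem}[\textit{T\^atonnement}]\label{thm:tat}
Assume (Z). For all sufficiently small $\eps$, every economy in $\U_\eps$ and every $\rho\in[0,1]$, the following hold.
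\begin{itemize}
\item[(i)] Every competitive equilibrium, with price $p$ and payoff vector $w$, satisfies $|Z(p)|\le C\eps$ and $|w-\ell p|\le C\eps$.
\item[(ii)] If $\ell r\ge n_0$, then for every $\rho$-solution on $N_r$ there is an approximate orbit $\gamma$ on $[0,t_r]$ with $|A_r-\ell\gamma(t_r)|\le C\eps$.
\item[(iii)] For every symmetric $\rho$-solution on $N_\infty$ there is a single approximate orbit $\gamma$ on $[0,\infty)$ with $|A_r-\ell\gamma(t_r)|\le C\eps^{1/\ell}$ whenever $\ell r\ge\eps^{-15}$.
\end{itemize}
\end{theorem}

The proof of Lemma \ref{lem:smooth} shows that the excess demand of the reference economy $(\bar u_i,\ell e_i)$, projected onto $\Delta_0$, is a positive multiple of $Z+O(\eps^3)$. This explains the name of the theorem.

We first express the prices of a coalition in terms of its payoffs (Subsection \ref{sub:one}), and then the payoffs in terms of the prices of subcoalitions (Subsection \ref{sub:order}). The resulting dynamics is analysed in Subsection \ref{sub:dyn}.

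\subsection{The prices of one coalition}\label{sub:one}

For $q\in\Delta$ and $y\in\Delta_0$, let $P(q,y)$ be the minimizer over $\Delta$ of the strongly convex function
\[
\Phi_{q,y}(p)=y\cdot p-\sum_iq_ig_i(p).
\]
Differentiating \eqref{eq:ref} gives
\begin{equation}\label{eq:grad}
\sum_iq_i\nabla g_i(p)=q-p+\eps Z(p)+\eps DZ(p)^\top(p-q).
\end{equation}

\begin{lemma}[\textit{The price map}]\label{lem:P}
For all $q,q'\in\Delta$ and $y\in\Delta_0$,
\begin{align}
|P(q,y)-\Pi(q-y)|&\le C\eps,\label{eq:P1}\\
|P(q,y)-q-\eps Z(q)|&\le C(|y|+\eps^2),\label{eq:P2}\\
|P(q,y)-P(q',y)|&\le C|q-q'|.\label{eq:P3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:grad}, the optimality condition for $P=P(q,y)$ is
\[
P=\Pi\big(q-y+\eps Z(P)+\eps DZ(P)^\top(P-q)\big).
\]
Since $\Pi$ is $1$-Lipschitz, this gives \eqref{eq:P1} and $|P-q|\le|y|+C\eps$. By (Z) and compactness, $q+\eps Z(q)\in\Delta$ for small $\eps$, uniformly in $q$. Hence
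\[
|P-q-\eps Z(q)|\le|y|+C\eps|P-q|,
\]
and \eqref{eq:P2} follows. Finally, \eqref{eq:P3} follows from strong convexity, because $|\nabla\Phi_{q,y}-\nabla\Phi_{q',y}|\le C|q-q'|$.
\end{proof}

For a coalition $S$, let $\mu_S\in\Delta$ be its profile divided by $|S|$, and put
\[
y_S=\frac{\ell}{\delta}\,(\mu_S-\bar p).
\]
The \emph{share vector} of $z\in\R^S$ is $|S|^{-1}\sum_{h\in S}z^he_{i(h)}\in\R^\ell$.

\begin{lemma}[\textit{Payoffs determine prices}]\label{lem:one}
Consider an economy in $\U_\eps$. For all $i$ and $p\in\Delta$,
\begin{equation}\label{eq:v}
v_i(p)\ge\ell p_i-C\delta.
\end{equation}
Let $z\in V(S)\cap\R^S_+$ have share vector $W$. Then $\one\cdot W\le1+C\delta$. If $p$ supports $z$, then also $\one\cdot W\ge1-C(\delta+|\mu_S-\bar p|)$, and
\begin{equation}\label{eq:pP}
|p-P(q,y_S)|\le C(\eps^2+|W-q|)\qquad\text{for every }q\in\Delta.
\end{equation}
\end{lemma}

\begin{proof}
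Consider the bundle
\begin{equation}\label{eq:xi}
\xi_i(p)=\big(c_i(p)-p\cdot\nabla c_i(p)\big)\one+\nabla c_i(p).
\end{equation}
By concavity of $c_i$, we have $p'\cdot\xi_i(p)\ge c_i(p')$ for all $p'\in\Delta$, with equality at $p'=p$. Hence $\xi_i(p)\gg0$ and $\bar u_i(t\xi_i(p))=t$ for $t\ge0$. By \eqref{eq:nbhd},
\begin{equation}\label{eq:uxi}
u_i(t\xi_i(p))\ge t-C\delta^2(1+t).
\end{equation}
The choice $t=p\cdot\omega_i/c_i(p)$ is affordable and proves \eqref{eq:v}.

Let $(x_h)$ be a feasible allocation attaining $z$. Then $\sum_h|x_h|\le C|S|$, and for all $p'\in\Delta$,
\[
c_{i(h)}(p')\,z^h\le p'\cdot x_h+C\delta^2(1+|x_h|).
\]
Averaging over $h$ gives
\begin{equation}\label{eq:A}
\sum_iW_ic_i(p')\le\ell\,p'\cdot\mu_S+C\delta^2.
\end{equation}
With $p'=\bar p$ we obtain $\one\cdot W\le1+C\delta$.

Suppose that $p$ supports $z$. By \eqref{eq:uxi}, the bundle $t_h\xi_{i(h)}(p)$ gives $h$ at least $z^h$ when $t_h=z^h+C\delta^2(1+z^h)$ with $C$ large enough. These bundles therefore cost at least $p\cdot\omega_S$ in total, so
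\begin{equation}\label{eq:B}
\sum_iW_ic_i(p)\ge\ell\,p\cdot\mu_S-C\delta^2.
\end{equation}
Since $\ell p\cdot\bar p=1$, this gives the lower bound on $\one\cdot W$.

Finally, let $P=P(q,y_S)$. Subtract \eqref{eq:B} from \eqref{eq:A} with $p'=P$, and divide by $\delta$:
\[
y_S\cdot(p-P)+\sum_iW_i\big(g_i(P)-g_i(p)\big)\le C\delta.
\]
Replacing $W$ by $q$ and using strong convexity, we get
\[
\tfrac14|p-P|^2\le\Phi_{q,y_S}(p)-\Phi_{q,y_S}(P)\le C\delta+C|W-q|\,|p-P|.
\]
As $\sqrt\delta=\eps^2$, this proves \eqref{eq:pP}.
\end{proof}

\subsection{Payoffs along a random order}\label{sub:order}

Fix an economy in $\U_\eps$ and a $\rho$-solution on $N_r$, with $n=\ell r\ge n_0$. Let $j_1,\dots,j_n$ be a uniformly random ordering of $N_r$, and let $S_k=\{j_1,\dots,j_k\}$. The sequence $S_n,S_{n-1},\dots$ is a Markov chain that deletes a uniformly chosen member at each step. Write $\mu_k=\mu_{S_k}$ and $y_k=y_{S_k}$. The variance formula for sampling without replacement gives
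\begin{equation}\label{eq:mu}
\E|\mu_k-\bar p|^2\le1/k.
\end{equation}

Let $U_k$ and $W_k$ be the share vectors of $a_{S_k}$ and $b_{S_k,j_k}$. Set $T_0=0$ and
\[
T_k=kU_k,\qquad D_k=d^{j_k}_{S_k}\,e_{i(j_k)},\qquad\tilde D_k=\E[D_k\mid S_k],\qquad\chi_k=\frac{|T_{k-1}+D_k-T_k|}k.
\]
All these quantities are nonnegative, and $\one\cdot T_k\le(1+C\delta)k\le2k$. The share vector of $m_{S_k,j_k}$ is $(T_{k-1}+D_k)/k$. Thus \eqref{eq:d} and \eqref{eq:avg} yield
\begin{equation}\label{eq:T}
T_k=\E[T_{k-1}\mid S_k]+\tilde D_k,\qquad U_k=\E[W_k\mid S_k],\qquad|W_k-U_k|\le\chi_k.
\end{equation}
By the Markov property,
\begin{equation}\label{eq:Tsum}
T_K=\sum_{k\le K}\E[\tilde D_k\mid S_K]\qquad(1\le K\le n).
\end{equation}

Our first estimate says that the identity of the proposer has little effect on the shares.

\begin{lemma}[\textit{Fluctuations of the proposals}]\label{lem:chi}
For $1\le K\le n$, we have $\sum_{k\le K}\E\chi_k\le C\sqrt K$.
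\end{lemma}

\begin{proof}
By \eqref{eq:Tsum}, $\sum_{k\le K}\E[\one\cdot D_k]\le2K$. Let $M_k=T_{k-1}-\E[T_{k-1}\mid S_k]$. By \eqref{eq:T},
\[
\E|M_k|^2=\E|T_{k-1}|^2-\E|T_k-\tilde D_k|^2\le\E|T_{k-1}|^2-\E|T_k|^2+4k\,\E[\one\cdot D_k].
\]
Summing gives $\sum_{k\le K}\E|M_k|^2\le8K^2$. Since $k\chi_k\le|M_k|+|D_k-\tilde D_k|$, the Cauchy--Schwarz inequality yields
\[
\sum_{k\le K}k\,\E\chi_k\le CK^{3/2}.
\]
We conclude by summation by parts.
\end{proof}

We now introduce a reference price for $S_k$ and its average over subcoalitions:
\[
P_k=P(\Pi U_k,y_k),\qquad Q_k=\frac1k\sum_{k'\le k}\E[P_{k'}\mid S_k].
\]
Both are functions of $S_k$ with values in $\Delta$. For $k\ge2$ they satisfy
\begin{equation}\label{eq:Q}
Q_k=\E[Q_{k-1}\mid S_k]+\frac{P_k-Q_k}{k-1}.
\end{equation}

\begin{proposition}[\textit{Prices determine payoffs}]\label{prop:UQ}
For $1\le k\le n$,
\begin{equation}\label{eq:UQ}
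\E|U_k-Q_k|+\E|P_k-P(Q_k,y_k)|\le C(\eps^2+k^{-1/2}).
\end{equation}
\end{proposition}

\begin{proof}
The bounds of Lemma \ref{lem:one} on $\one\cdot W_k$ pass to $U_k=\E[W_k\mid S_k]$. Since $U_k\ge0$, they imply
\[
|U_k-\Pi U_k|\le C(\delta+|\mu_k-\bar p|).
\]
Applying \eqref{eq:pP} with $q=\Pi U_k$, we get
\[
|p_{S_k,j_k}-P_k|\le C(\eps^2+|\mu_k-\bar p|+\chi_k).
\]
Combine this with \eqref{eq:key} and \eqref{eq:v}, and condition on $S_k$. The trader $j_k$ has type $i$ with conditional probability $\mu_k^i$, and $|\ell\mu^i_k-1|\le\ell|\mu_k-\bar p|$. We obtain the coordinatewise inequality
\[
\tilde D_k\ge P_k-C\zeta_k\one,\qquad\text{where }\zeta_k=\eps^2+|\mu_k-\bar p|+\E[\chi_k\mid S_k].
\]
Consequently
\[
|\tilde D_k-P_k|\le\one\cdot\tilde D_k-1+C\zeta_k.
\]
We sum over $k\le K$, using \eqref{eq:Tsum}, the bound $\one\cdot T_K\le(1+C\delta)K$, \eqref{eq:mu} and Lemma \ref{lem:chi}:
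\[
\sum_{k\le K}\E|\tilde D_k-P_k|\le C(\eps^2K+\sqrt K).
\]
By \eqref{eq:Tsum}, the left side is at least $K\,\E|U_K-Q_K|$. This bounds the first term in \eqref{eq:UQ}. The second is then bounded by \eqref{eq:P3}, because $|\Pi U_k-Q_k|\le|U_k-Q_k|$.
\end{proof}

\subsection{The mean dynamics}\label{sub:dyn}

Write $\bar Q_k=\E Q_k$. In small coalitions the imbalance $y_k$ is large and prices fluctuate widely. We control their mean by a symmetry argument, although neither the economy nor the solution is assumed to be symmetric.

\begin{lemma}[\textit{Small coalitions}]\label{lem:small}
We have $|\bar Q_{n_0}-\bar p|\le C\sqrt\eps$.
\end{lemma}

\begin{proof}
Let $\tau(i,s)=(i+1,s)$ and $Re_i=e_{i+1}$, with indices modulo $\ell$. A prime denotes a variable computed along the ordering $\tau j_1,\dots,\tau j_n$, which is again uniform. Then $y_k'=Ry_k$, and conditioning on $S_k'$ is the same as conditioning on $S_k$. Set
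\[
\alpha_k=\E|P_k'-RP_k|,\qquad\beta_k=\frac1k\sum_{k'\le k}\alpha_{k'}.
\]
By Jensen's inequality, $\E|Q_k'-RQ_k|\le\beta_k$.

\textit{Step 1: $k\le1/\eps$.} Suppose that one type $i$ is strictly rarer in $S_k$ than all the others. Then every other coordinate of $y_k$ exceeds the $i$-th by at least $\ell/(\delta k)\ge2$. Hence $\Pi(q-y_k)=e_i$ for every $q\in\Delta$. By \eqref{eq:P1},
\[
|P_k-e_i|+|P_k'-e_{i+1}|\le C\eps.
\]
By Lemma \ref{lem:hyper}, the remaining event has probability at most $Ck^{-1/2}$. Thus $\alpha_k\le Ck^{-1/2}$, and so $\beta_{1/\eps}\le C\sqrt\eps$.

\textit{Step 2: $1/\eps<k\le n_0$.} The projection $\Pi$ is $1$-Lipschitz and commutes with $R$. By \eqref{eq:UQ} and \eqref{eq:P1},
\[
\alpha_k\le\E|\Pi(Q_k'-Ry_k)-\Pi(RQ_k-Ry_k)|+C(\eps+k^{-1/2})\le\beta_k+C(\eps+k^{-1/2}).
\]
Since $(k-1)(\beta_k-\beta_{k-1})=\alpha_k-\beta_k$, summation gives
\[
\beta_{n_0}\le C(\sqrt\eps+\eps\log n_0)\le C\sqrt\eps.
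\]

Finally, $\E Q'_{n_0}=\bar Q_{n_0}$, so $|\bar Q_{n_0}-R\bar Q_{n_0}|\le C\sqrt\eps$. The lemma follows because $\ell^{-1}\sum_{s=0}^{\ell-1}R^s\bar Q_{n_0}=\bar p$.
\end{proof}

\begin{lemma}[\textit{Large coalitions}]\label{lem:large}
For $n_0\le k\le n$,
\begin{equation}\label{eq:large}
\E|P_k-\bar Q_k|\le C\eps,\qquad\big|(k-1)(\bar Q_k-\bar Q_{k-1})-\eps Z(\bar Q_k)\big|\le C\eps^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $k\ge k_1:=\eps^{-12}$. By \eqref{eq:mu}, $\E|y_k|\le\ell\eps^2$. Hence \eqref{eq:UQ} and \eqref{eq:P2} give
\begin{equation}\label{eq:drift}
\E|P_k-Q_k-\eps Z(Q_k)|\le C\eps^2.
\end{equation}
The random variable in \eqref{eq:drift} is bounded by $C$, so its second moment is also at most $C\eps^2$. It follows that $\E|P_k-Q_k|^2\le C\eps^2$.

Let $s_k^2=\E|Q_k-\bar Q_k|^2$. By \eqref{eq:Q} and Lemma \ref{lem:var},
\[
s_k\le\sqrt{\frac{k-1}k}\;s_{k-1}+\frac{C\eps}{k-1}.
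\]
Multiplying by $\sqrt k$ and summing, we find
\[
\sqrt k\,s_k\le\sqrt{k_1}\,s_{k_1}+C\eps\sqrt k.
\]
As $s_{k_1}\le1$ and $k_1/n_0=\eps^2$, we have $s_k\le C\eps$ for $k\ge n_0$. This proves the first bound in \eqref{eq:large}.

For the second, take expectations in \eqref{eq:Q}, and use \eqref{eq:drift} together with $|\E Z(Q_k)-Z(\bar Q_k)|\le Cs_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tat}]
(i) By (H1), the price $p$ supports $w\in V(N_1)$. The share vector of $w$ is $W=w/\ell$. Lemma \ref{lem:one} gives $W\ge p-C\delta\one$ and $\one\cdot W\le1+C\delta$, so $|W-p|\le C\delta$. Then \eqref{eq:pP} with $q=p$ gives $|p-P(p,0)|\le C\eps^2$. By \eqref{eq:P2}, $|Z(p)|\le C\eps$.

(ii) Let $\gamma$ be the piecewise linear path with
\[
\gamma(\eps\log(k/n_0))=\bar Q_k,\qquad n_0\le k\le n.
\]
The time step ending at index $k$ has length $\frac{\eps}{k-1}(1+O(1/k))$. So Lemmas \ref{lem:small} and \ref{lem:large} give \eqref{eq:orbit}. The coalition $S_n=N_r$ is deterministic and $A_r=\ell U_n$. Hence \eqref{eq:UQ} yields $|A_r-\ell\bar Q_n|\le C\eps^2$.

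(iii) Now $P_k$ is a function of the profile of $S_k$, and this function does not depend on $r$. Write $\E_r$ for the expectation in $N_r$, and $\E_\infty$ for the expectation under the multinomial law of the profile. For fixed $k$, as $r\to\infty$,
\[
\bar Q^r_k=\frac1k\sum_{k'\le k}\E_rP_{k'}\ \longrightarrow\ \bar Q^\infty_k=\frac1k\sum_{k'\le k}\E_\infty P_{k'}.
\]
The bounds of Lemmas \ref{lem:small} and \ref{lem:large} are uniform in $r$, so they pass to the limit. Interpolating $\bar Q^\infty_k$ as in (ii) gives an approximate orbit $\gamma$ on $[0,\infty)$.

Let $\theta=\eps^{1/\ell}$ and $n=\ell r\ge\eps^{-15}$. For $n_0\le k\le(1-\theta)n$, Lemma \ref{lem:hyper} gives
\[
|\E_rP_k-\E_\infty P_k|\le C\theta^{-(\ell-1)/2}\,\E_\infty|P_k-\bar Q^\infty_k|\le C\theta^{-(\ell-1)/2}\eps\le C\theta.
\]
The other indices $k\le n$ form a proportion at most $3\theta$. Therefore $|\bar Q^r_n-\bar Q^\infty_n|\le C\theta$. Together with $|A_r-\ell\bar Q_n^r|\le C\eps^2$, this proves (iii).
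\end{proof}

\section{Failure of the value principle}\label{sec:non}

We now choose $Z$ with a repelling zero and an attracting cycle.

\begin{theorem}[\textit{Non-convergence}]\label{thm:non}
There is an open set $\U$ of economies with three goods and three types, containing a smooth economy with a unique competitive equilibrium, with the following properties. For every economy in $\U$ there is $r_0$ such that, for every $\rho\in[0,1]$:
\begin{itemize}
\item[(i)] for $r\ge r_0$, every $\rho$-solution on $N_r$ satisfies $|A_r-w|\ge1/4$ for every competitive payoff vector $w$;
\item[(ii)] for $r\ge r_0$, no $\rho$-solution on $N_r$ has $a_{N_r}$ in the core;
\item[(iii)] for every symmetric $\rho$-solution on $N_\infty$, the set of limit points of $(A_r)_{r\geq1}$ has diameter at least $1/2$.
\end{itemize}
\end{theorem}

For scale, in these economies the three competitive payoffs add up to approximately $3$.

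\head{The vector field.} Let $\ell=3$, and let $J$ be a rotation of the plane $\Delta_0$ by a right angle. Fix $p^*\in\Delta$ with $|p^*-\bar p|=1/10$, and set
\begin{equation}\label{eq:Z}
Z(p)=\big(1-100|p-p^*|^2\big)(p-p^*)+J(p-p^*).
\end{equation}
The inradius of $\Delta$ is $1/\sqrt6>2/5$, so $p^*$ is at distance more than $3/10$ from each side. If $p$ lies on a side with outer unit normal $\nu$, and $\sigma=|p-p^*|\ge3/10$, then
\[
Z(p)\cdot\nu\le\tfrac3{10}(1-100\sigma^2)+\sigma<0.
\]
Hence (Z) holds. Moreover $|Z(p)|\ge|p-p^*|$. By Theorem \ref{thm:tat}(i), every competitive equilibrium of an economy in $\U_\eps$ therefore satisfies
\begin{equation}\label{eq:walras}
|p-p^*|+|w-3p^*|\le C\eps.
\end{equation}

\begin{lemma}[\textit{A smooth economy}]\label{lem:smooth}
For $Z$ as in \eqref{eq:Z} and small $\eps$, the set $\U_\eps$ contains a smooth economy with a unique competitive equilibrium.
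\end{lemma}

\begin{proof}
For small $\eta>0$, put
\[
c_i^\eta(p)=c_i(p)+\eta(p_1p_2p_3)^{1/3},\qquad\tilde u_i(x)=\min_{p\in\Delta}\frac{p\cdot x}{c_i^\eta(p)},
\]
and define the economy by
\[
u_i=\tilde u_i+\frac{\eta\,\tilde u_i}{1+\tilde u_i},\qquad\omega_i=3\big((1-\eta)e_i+\eta\bar p\big).
\]
It satisfies (H1) and (H2), its utilities vanish on the boundary, and it belongs to $\U_\eps$ when $\eta$ is small. Let $\xi_i^\eta$ be given by \eqref{eq:xi} with $c^\eta_i$ in place of $c_i$, for $p$ in the interior of $\Delta$.

\textit{Smoothness.} Let $x\gg0$ and $t=\tilde u_i(x)>0$. The strictly convex function $p\mapsto p\cdot x-tc^\eta_i(p)$ has minimum $0$. Its minimizer $p$ is interior, because the geometric mean has infinite inward slope at the boundary. The first-order condition gives $x=t\xi^\eta_i(p)$.

Conversely, every bundle $t\xi_i^\eta(p)$ with $t>0$ is strictly positive, has $\tilde u_i$-value $t$, and has $p$ as its minimizer. Since $D^2c^\eta_i$ is negative definite, $(t,p)\mapsto t\xi^\eta_i(p)$ is a diffeomorphism onto the open orthant. Thus $\tilde u_i$ is smooth there, and
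\[
\nabla\tilde u_i(x)=p/c^\eta_i(p)\gg0.
\]
The map $p\mapsto p/c_i^\eta(p)$ is an immersion, so the kernel of the negative semidefinite matrix $D^2\tilde u_i(x)$ is exactly $\R x$. As $x\cdot\nabla\tilde u_i(x)>0$, composing with the strictly concave function $t+\eta t/(1+t)$ makes the Hessian negative definite.

\textit{Uniqueness.} An equilibrium exists by the Arrow--Debreu theorem, and its price satisfies \eqref{eq:walras}. At an interior price, type $i$ demands $(p\cdot\omega_i)\xi^\eta_i(p)/c^\eta_i(p)$. Since $\sum_i\omega_i=3\one$, the projection onto $\Delta_0$ of the excess demand per trader is
\[
E^\eta(p)=\sum_i\frac{p\cdot\omega_i}{3}\,\frac{\nabla c^\eta_i(p)}{c^\eta_i(p)}.
\]
As $\eta\to0$, this converges in $C^1$ near $p^*$ to $E^0=\delta\sum_ip_i\nabla g_i/c_i$. By \eqref{eq:grad} with $q=p$,
\[
\|E^0/(\delta\eps)-Z\|_{C^1}\le C\eps^3.
\]
The matrix $DZ(p^*)=\mathrm{Id}+J$ is invertible. So there is a ball around $p^*$, independent of $\eps$, on which $E^\eta$ is injective when first $\eps$ and then $\eta$ are chosen small. By \eqref{eq:walras}, this ball contains all equilibrium prices. The equilibrium price is therefore unique, and so is the allocation.
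\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}]
Take $\U=\U_\eps$ with $\eps$ small. Let $\gamma$ be an approximate orbit, and use polar coordinates $(\sigma,\vartheta)$ for $\gamma-p^*$. By \eqref{eq:orbit}, as long as $\sigma\ge1/20$,
\[
|\sigma(0)-\tfrac1{10}|\le C\sqrt\eps,\qquad|\dot\sigma-\sigma(1-100\sigma^2)|\le C\eps,\qquad|\dot\vartheta-1|\le C\eps.
\]
The function $\sigma(1-100\sigma^2)$ vanishes at $1/10$ with derivative $-2$. Hence $|\sigma-\frac1{10}|\le C\sqrt\eps$ at all times.

(i) By Theorem \ref{thm:tat}(ii) and \eqref{eq:walras}, $|A_r-w|\ge\frac3{10}-C\sqrt\eps$ whenever $3r\ge n_0$.

(iii) Take the orbit given by Theorem \ref{thm:tat}(iii). We have $\vartheta(t)\to\infty$, $t_r\to\infty$ and $t_{r+1}-t_r\to0$. So $\gamma(t_r)$ has limit points in every direction from $p^*$, and the limit points of $A_r$ have diameter at least $\frac35-C\eps^{1/3}$.

(ii) We follow the argument of \cite{DS}. Suppose that $a_{N_r}$ is in the core along a sequence $r\to\infty$, where the solutions and the values of $\rho$ may depend on $r$. We may assume that $A_r\to A\in V(N_1)$. Consider the nonempty convex sets
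\[
G_i=\{x-\omega_i:u_i(x)>A^i\}.
\]

We claim that the convex hull of $\bigcup_iG_i$ contains no strictly negative vector. Otherwise there are integers $k_i\ge0$, not all zero, and bundles $x_i$ such that
\[
u_i(x_i)>A^i,\qquad\sum_ik_i(x_i-\omega_i)\ll0.
\]
Payoffs are nonnegative, so each of the $k_i$ worst-off traders of type $i$ receives at most $rA^i_r/(r-k_i+1)$, which tends to $A^i$. For large $r$ these traders block $a_{N_r}$, a contradiction.

By separation, there is $p\in\Delta$ such that $u_i(x)>A^i$ implies $p\cdot x\ge p\cdot\omega_i$. Since $p\cdot\omega_i>0$ and $u_i$ is continuous, $v_i(p)\le A^i$. Take a feasible allocation $(x_i)$ attaining $A$. By (H1), $p\cdot x_i\ge p\cdot\omega_i$ for every $i$, and feasibility forces equality. Hence $u_i(x_i)=A^i=v_i(p)$, so $A$ is a competitive payoff vector. This contradicts (i).

Lemma \ref{lem:smooth} supplies the smooth economy and completes the proof.
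\end{proof}

\begin{remark}
Our bounds apply only to very large replicas, and we have not optimized the powers of $\eps$. One turn around the cycle multiplies the population by $e^{(2\pi+O(\eps))/\eps}$. The solutions therefore look almost stationary over wide ranges of $r$, although they never settle.
\end{remark}

\section{Convergence with two types}\label{sec:two}

With two types, the Pareto frontier of equal-treatment payoffs is a curve and leaves no room for a cycle. We turn this observation into a minimum principle based on \eqref{eq:key}. The number of goods is arbitrary.

\begin{theorem}[\textit{Two types}]\label{thm:two}
Consider a smooth economy with $I=\{1,2\}$, and let $\mathcal W$ be its set of competitive payoff vectors. For each $r$, take any $\rho_r\in[0,1]$ and any symmetric $\rho_r$-solution on $N_r$. Then
\[
\liminf_{r\to\infty}A_r^i\ge\inf_{w\in\mathcal W}w^i,\qquad i=1,2.
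\]
If $\mathcal W=\{w\}$, then $A_r\to w$.
\end{theorem}

\begin{proof}
It suffices to prove the inequality for $i=1$. The last assertion then follows because $A_r\in V(N_1)$ and $w$ is Pareto optimal. We pass to a subsequence along which $A^1_r$ converges to its lower limit. In this proof, constants may depend on the economy.

\textit{Step 1: a coalition in which type 1 is worst off.} Let $\nu=(\nu_1,\nu_2)$ be an integer vector with $0\le\nu\le(r-1,r)$, and let $k=\nu_1+\nu_2$. Denote by $\alpha(\nu)$ and $d(\nu)$ the values of $a^j_S$ and $d^j_S$ when $j$ has type $1$ and $S\setminus j$ has profile $\nu$. By \eqref{eq:d},
\begin{equation}\label{eq:rec}
\alpha(\nu)-d(\nu)=\sum_{i:\,\nu_i>0}\nu_i\,[\alpha(\nu-e_i)-\alpha(\nu)].
\end{equation}
Put $\theta(\nu)=\nu_1/k$, with $\theta(0)=\frac12$, and consider the nonnegative penalty
\[
\varphi(\nu)=\sqrt r\,\big(\theta(\nu)-\tfrac12\big)^2+\frac1{\sqrt{\log r}}\log\frac{2r}{k+1}.
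\]
From now on, $\nu$ is a minimizer of $\alpha+\varphi$. Comparison with $(r-1,r)$ gives
\[
\alpha(\nu)+\varphi(\nu)\le A^1_r+o(1)\le C.
\]
Hence $\theta(\nu)\to\frac12$ and $k\ge r^{1-o(1)}$.

The increments $\theta(\nu-e_i)-\theta(\nu)$ are at most $1/(k-1)$ in absolute value, and their sum with weights $\nu_i$ is zero. It follows that
\[
\varphi(\nu-e_i)-\varphi(\nu)=o(1),\qquad
\sum_i\nu_i[\varphi(\nu-e_i)-\varphi(\nu)]\le\frac{k\sqrt r}{(k-1)^2}+\frac1{\sqrt{\log r}}=o(1).
\]
By minimality, $\alpha(\nu-e_i)-\alpha(\nu)\ge\varphi(\nu)-\varphi(\nu-e_i)$. Thus \eqref{eq:rec} yields
\begin{equation}\label{eq:min}
d(\nu)\le\alpha(\nu)+o(1).
\end{equation}
Moreover, both brackets in \eqref{eq:rec} are at least $-o(1)$, the left side is at most $C$, and $\nu_1\sim\nu_2\to\infty$. Therefore
\begin{equation}\label{eq:min2}
\alpha(\nu-e_1)-\alpha(\nu)\to0.
\end{equation}

\textit{Step 2: passage to the limit.} Take $S$ and $j$ corresponding to $\nu$. By \eqref{eq:min} and \eqref{eq:min2}, the proposal $b_{S,j}$ gives $j$ at most $\alpha(\nu)+o(1)$, and gives the other traders of type $1$ the payoff $\alpha(\nu)+o(1)$. It gives the traders of type $2$ a common payoff $\beta_r$, which is bounded by feasibility. Along a further subsequence,
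\[
\alpha(\nu)\to\alpha_*\le\lim A^1_r,\qquad\beta_r\to\beta_*,\qquad p_{S,j}\to p.
\]
By Lemma \ref{lem:price}, $\alpha_*\ge u_1(\omega_1)>0$ and $\beta_*>0$. Averaging allocations within types shows that $(\alpha_*,\beta_*)\in V(N_1)$.

Put $\omega=\omega_1+\omega_2$. Suppose that $u_1(x_1)>\alpha_*$ and $u_2(x_2)>\beta_*$. For large $r$, giving $x_i$ to all traders of type $i$ in $S$ yields at least $b_{S,j}$. Since $p_{S,j}$ supports $b_{S,j}$, we get $p\cdot(x_1+x_2)\ge p\cdot\omega$ in the limit. By (H1), the same holds under weak inequalities, so $p$ supports $(\alpha_*,\beta_*)$. Finally, \eqref{eq:key} and \eqref{eq:min} give
\begin{equation}\label{eq:afford}
p\cdot x<p\cdot\omega_1\quad\Longrightarrow\quad u_1(x)\le\alpha_*.
\end{equation}

\textit{Step 3: an equilibrium below $\alpha_*$.} For $s\in[u_1(\omega_1),\alpha_*]$, let $x(s)$ maximize $u_2(\omega-x)$ subject to $0\le x\le\omega$ and $u_1(x)\ge s$. Both utilities are positive at the optimum, so $0\ll x(s)\ll\omega$. By strict concavity, $x(s)$ is unique and continuous in $s$. Also $u_1(x(s))=s$, and the two gradients have a common normalization $p(s)\in\Delta$. Set
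\[
\psi(s)=p(s)\cdot(x(s)-\omega_1).
\]

The bundle $x(s)$ minimizes $p(s)\cdot x$ on $\{u_1\ge s\}$, so $\psi(u_1(\omega_1))\le0$. Since $p$ supports $(\alpha_*,\beta_*)$, the bundle $x(\alpha_*)$ minimizes $p\cdot x$ on $\{u_1\ge\alpha_*\}$. Hence $p=p(\alpha_*)$, and \eqref{eq:afford} with (H1) gives $\psi(\alpha_*)\ge0$.

So $\psi(s)=0$ for some $s\le\alpha_*$. Then $(p(s),x(s),\omega-x(s))$ is a competitive equilibrium in which type $1$ receives $s\le\lim A^1_r$.
\end{proof}

\appendix
\section{Appendix}\label{app}

\subsection{Existence of symmetric solutions}

The argument adapts the fixed point proofs of \cite{HMa} and \cite{Sh} to symmetric configurations under (H1) and (H2).

\begin{proof}[Proof of Proposition \ref{prop:ex}]
We proceed by induction on $|S|$, making one choice for each profile. For $S=\{j\}$, take $a^j_S=u_j(\omega_j)$. For $|S|\ge2$, let $K$ be the compact convex set of points of $V(S)\cap\R^S_+$ that are constant on types.

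\textit{Case $\rho<1$.} Let $z\in K$ and $j\in S$. By (H1) and (H2), $a_{S\setminus j}$ lies in the interior of the projection of $V(S)$ onto $\R^{S\setminus j}$. By convexity, so does
\[
z_{(j)}=\rho\,z|_{S\setminus j}+(1-\rho)\,a_{S\setminus j}.
\]
Hence $f_j(z)=\max\{t:(t,z_{(j)})\in V(S)\}$ is nonnegative and continuous in $z$. The map
\[
z\mapsto\frac1{|S|}\sum_{j\in S}(f_j(z),z_{(j)})
\]
sends $K$ into itself. Let $a_S$ be a fixed point, given by Brouwer's theorem. The vectors $(f_j(a_S),(a_S)_{(j)})$ agree with $b_{S,j}$ outside coordinate $j$, and both families average to $a_S$. So they coincide, and $b_{S,j}\in\partial V(S)$.

\textit{Case $\rho=1$.} Let $\Lambda$ be the set of probability vectors on $S$ that are constant on types. For $(\lambda,z)\in\Lambda\times K$, define $m_{S,j}$ by \eqref{eq:d} with $z$ in place of $a_S$, and put
\[
f^j=\lambda\cdot(z-m_{S,j}),\qquad s=\sum_j(f^j)_+.
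\]
Note that $\sum_jf^j=0$. By Kakutani's theorem there is $(\lambda,z)$ such that $z$ maximizes $\lambda\cdot z$ over $K$ and $\lambda=(\lambda+f_+)/(1+s)$, that is, $f_+=s\lambda$. By symmetry and convexity, $z$ also maximizes $\lambda\cdot z$ over $V(S)$.

If $\lambda^j=0$, then $f^j>0$ as in the proof of Lemma \ref{lem:price}, contradicting $f_+=s\lambda$. So $\lambda\gg0$. If $s>0$, then all $f^j$ are positive, which is impossible. Hence $f=0$, and we take $a_S=z$.
\end{proof}

\subsection{Random subsets}

As in Subsection \ref{sub:order}, $S_k$ is the set of the first $k$ elements in a uniform ordering of $N_r$, and $n=\ell r$.

\begin{lemma}[\textit{Variance contraction}]\label{lem:var}
Let $1\le k<n$, and let $f$ be a vector-valued function of $k$-subsets with $\E f(S_k)=0$. Then
\[
\E\big|\E[f(S_k)\mid S_{k+1}]\big|^2\le\frac k{k+1}\,\E|f(S_k)|^2.
\]
\end{lemma}

\begin{proof}
We may assume that $f$ is scalar. Set
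\[
\mathsf Uf(S)=\sum_{h\in S}f(S\setminus h),\qquad\mathsf Df(S)=\sum_{h\notin S}f(S\cup h).
\]
These operators are adjoint for counting measure and preserve the property of having sum zero. On functions of $k$-subsets, $\mathsf{DU}-\mathsf{UD}=(n-2k)\,\mathrm{Id}$. Hence
\[
\|\mathsf Uf\|^2=\|\mathsf Df\|^2+(n-2k)\|f\|^2.
\]

We claim that $\|\mathsf Uf\|^2\le k(n-k-1)\|f\|^2$ when $f$ has sum zero. For $k=1$ this holds because $\mathsf Df=0$. For $k>1$, the induction hypothesis and adjointness give $\|\mathsf Df\|^2\le(k-1)(n-k)\|f\|^2$, and the claim follows.

The conditional expectation in the statement is $\mathsf Uf(S_{k+1})/(k+1)$. The ratio of the two second moments is therefore at most
\[
\frac{k(n-k-1)}{(k+1)^2}\cdot\frac{\binom nk}{\binom n{k+1}}=\frac{k(n-k-1)}{(k+1)(n-k)}\le\frac k{k+1}.\qedhere
\]
\end{proof}

\begin{lemma}[\textit{Comparison with independent sampling}]\label{lem:hyper}
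Let $\mathsf M_k$ be the multinomial law with $k$ trials and $\ell$ equally likely types. For $k<n$,
\[
\mathbb P(S_k\text{ has profile }\nu)\le C\Big(\frac n{n-k}\Big)^{(\ell-1)/2}\,\mathsf M_k(\nu).
\]
For $k\le n/2$, the probability that two types occur equally often in $S_k$ is at most $Ck^{-1/2}$.
\end{lemma}

\begin{proof}
The probability on the left equals $\mathsf M_k(\nu)\,\mathsf M_{n-k}(r\one-\nu)/\mathsf M_n(r\one)$. Stirling's formula gives
\[
\max\mathsf M_{n-k}\le C(n-k)^{-(\ell-1)/2},\qquad\mathsf M_n(r\one)\ge C^{-1}n^{-(\ell-1)/2}.
\]
This proves the first assertion. Under $\mathsf M_k$, the difference of two counts is a symmetric random walk with $k$ steps in $\{-1,0,1\}$, each nonzero with probability $2/\ell$. It vanishes with probability at most $Ck^{-1/2}$, which gives the second assertion.
\end{proof}

\end{document}
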